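\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\cat}[1]{\boldsymbol{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\under}{\mathbin{\downarrow}}
\newcommand{\inv}{^{\mathrm{inv}}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\lead}{\par\medskip}
\newcommand{\step}[1]{\par\medskip\emph{#1.}\enspace\ignorespaces}

\begin{document}

\title[Partial model categories and Theorem B]
  {Partial model categories\\ and Quillen's Theorem B}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Barwick and Kan proved that \emph{every Reedy fibrant replacement of
  the simplicial nerve of a partial model category is a complete Segal
  space}.  We deduce this from Quillen's original \emph{Theorem B},
  applied directly to a face map of the nerve.  The Segal condition
  comes down to one diagram of pushouts and a pullback, and
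  completeness is the \emph{two out of six property}, read on the
  components of the space of $3$-simplices.  The argument needs no
  localization, no calculus of fractions and no saturation theorem.

  We also derive their \emph{converse} from standard facts about
  $\infty$-categories.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
\label{sec:Back}

Rezk \cite[8.3]{R} showed that the simplicial nerve of a simplicial
model category becomes a complete Segal space after Reedy fibrant
replacement, and Bergner \cite[\S6]{Be} removed the need for a
simplicial structure.  Barwick and Kan \cite[3.3]{BK} reached the same
conclusion for all \emph{partial model categories}.  Their theorem is
the subject of this note.  The closest earlier arguments are the
following.

\begin{enumerate}
\item The proof in \cite{BK} rests on
  \begin{itemize}
  \item an extension of Quillen's Theorem B, the \emph{Theorem B$_3$
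    for homotopy pullbacks}, together with a deformation of a category
    of zigzags,
  \end{itemize}
  and, for completeness, on
  \begin{itemize}
  \item the \emph{saturation} theorem of \cite[36.4]{DHKS}, by which
    only weak equivalences become invertible in the homotopy category.
  \end{itemize}
\item Low and Mazel-Gee \cite{LM} treat the larger class of relative
  categories with a \emph{homotopical three-arrow calculus}.  They need
  only the ordinary Theorem B, but they check its hypothesis by means
  of the Dwyer--Kan comparison of three-arrow zigzags with the
  \emph{hammock localization} \cite[6.2]{DK}.  To apply their result to
  a partial model category one also needs \cite[8.2]{DK} and
  saturation.  For relative $\infty$-categories, the Segal condition is
  obtained from similar hypotheses by Mazel-Gee \cite[5.1]{M1} and,
  within a new account of the hammock localization, by Arakawa and
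  Cnossen \cite[\S2]{AC2}.
\item Horel \cite{H} gives a short proof of the Segal condition for
  \emph{partial Brown categories}, applying Theorem B to a simplicial
  category of cospans.  He relies on Ken Brown's lemma, which is
  available because the second map in his factorizations has a section.
  The axioms of a partial model category supply no such sections.
\end{enumerate}

\lead
Our purpose is to give

\subsection{A direct proof of the theorem of Barwick and Kan}

Let $\cat A_k$ be the category of the strings
$c=(c_0\to\dots\to c_k)$ and the weak equivalences between them, and
let $d_0\colon\cat A_{k+1}\to\cat A_k$ delete the first object.  We show
that
\begin{itemize}
\item \emph{up to homotopy, the comma category $c\under d_0$ depends
  only on $c_0$.}
\end{itemize}
This \emph{truncation lemma} is proved by writing down a functor and
two natural transformations.  It then serves twice:
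\begin{enumerate}
\item applied to a string which consists of a single weak equivalence,
  it yields the \emph{hypothesis} of Theorem B for $d_0$, and
\item combined with the \emph{conclusion} of Theorem B, it is the Segal
  condition.
\end{enumerate}
The first use is what allows us to do without Theorem B$_3$ and the
hammock localization.  Completeness then follows from a look at path
components, and saturation comes out as a corollary.

Two of the ingredients are borrowed.  The device of factoring a weak
equivalence, pushing out one factor and pulling back the other is due
to Dwyer and Kan \cite[\S8]{DK} and is also used in \cite{BK}.  The
detection of invertible maps by $3$-simplices is due to Rezk
\cite[\S5]{R}.  We prove the theorem of \cite{BK} in full, but do not
aim at the greater generality of \ref{sec:Back}(ii).

\subsection{The converse}

Barwick and Kan also noted that, up to Reedy equivalence, all complete
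Segal spaces arise from partial model categories \cite[4.1]{BK}.  We
include a proof.  It keeps their idea, which is to take the essential
image of a Yoneda embedding, and owes its brevity to general theory that
has since become standard.  None of that theory enters the proof of the
main theorem.

\subsection{Plan of the note}

After fixing definitions and recalling Theorem B in \S\ref{sec:Prelim},
we state the truncation lemma and deduce the theorem from it in
\S\ref{sec:Main}.  The lemma is proved in \S\ref{sec:Proof} and the
converse in \S\ref{sec:Conv}.

\section{Partial model categories, Segal spaces and Theorem B}
\label{sec:Prelim}

A \textbf{space} is a simplicial set.  Categories are regarded as spaces
through their nerves, which for large categories are formed in a larger
universe.  A map of spaces, or a functor, is a \textbf{homotopy
equivalence} if its geometric realization is one.  Recall that natural
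transformations give rise to homotopies.

\subsection{Partial model categories}
\label{sec:PMC}

Let $\cat C$ be a category and $\cat W$ a subcategory containing every
object; the maps of $\cat W$ are the \textbf{weak equivalences}.
Following \cite[2.1]{BK}, this \textbf{relative category} is a
\textbf{partial model category} if
\begin{enumerate}
\item it has the \textbf{two out of six property}: $sr,ts\in\cat W$
  implies $r,s,t,tsr\in\cat W$,
\end{enumerate}
and there are subcategories $\cat U,\cat V\subset\cat W$ such that
\begin{enumerate}
\setcounter{enumi}{1}
\item the pushout of a map of $\cat U$ along any map of $\cat C$ exists
  and lies in $\cat U$,
\item the pullback of a map of $\cat V$ along any map of $\cat C$ exists
  and lies in $\cat V$, and
\item each $w\in\cat W$ factors as $w=vu$ with $u\in\cat U$ and
  $v\in\cat V$, functorially with respect to commutative squares in
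  $\cat W$.
\end{enumerate}
Taking one of $r,s,t$ in (i) to be an identity gives the \textbf{two out
of three property}.

\subsection{The simplicial nerve}

For $k\ge0$, let $\cat A_k$ be the category whose objects are the
strings $c=(c_0\to\dots\to c_k)$ in $\cat C$ and whose maps
$w\colon c\to b$ are the natural transformations with all components
$w_i$ in $\cat W$.  Thus $\cat A_0=\cat W$.  The \textbf{simplicial
nerve} $N(\cat C,\cat W)$ is the simplicial space
$[k]\mapsto\cat A_k$.  When a map $g$ of $\cat C$ is viewed as an object
of $\cat A_1$, we write it as $\langle g\rangle$.

\subsection{Complete Segal spaces}
\label{sec:CSS}

We recall the definitions from \cite[\S\S4--6]{R}.  A \textbf{Reedy
equivalence} of simplicial spaces is a map which is a homotopy
equivalence in each degree.  If $X$ is Reedy fibrant, then the face maps
$X_1\to X_0$ and the \textbf{Segal maps}
\[
  X_k\longrightarrow X_1\times_{X_0}\dots\times_{X_0}X_1
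  \qquad(k\ge2)
\]
are Kan fibrations, and $X$ is a \textbf{Segal space} if the latter are
homotopy equivalences.

A Segal space has a homotopy category $\Ho X$.  Its objects are the
vertices of $X_0$ and its maps are the components of the fibres of
$X_1\to X_0\times X_0$.  The identities come from $s_0$, and for every
vertex of $X_2$ the edge $02$ represents the composite of the edges $01$
and $12$.  The vertices of $X_1$ which are invertible in $\Ho X$ span a
union of components $X_1\inv\subset X_1$ \cite[5.8]{R}, and $X$ is
\textbf{complete} if $s_0\colon X_0\to X_1\inv$ is a homotopy
equivalence.

\lead
Apart from these basic notions, the proof of the theorem draws only on

\subsection{Quillen's Theorem B {\cite[\S1]{Q}}}
\label{sec:B}

\emph{Let $p\colon\cat E\to\cat B$ be a functor such that, for every map
$g\colon c\to c'$ of $\cat B$, precomposition
$g^*\colon(c'\under p)\to(c\under p)$ is a homotopy equivalence.  Then,
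for every object $c\in\cat B$, the square
\[
  \xymatrix{
    {c\under p}\ar[r]\ar[d] & {\cat E}\ar[d]^{p}\\
    {c\under\cat B}\ar[r] & {\cat B}
  }
\]
is a homotopy pullback.}

Since $c\under\cat B$ is contractible, this identifies $c\under p$ with
the homotopy fibre of $p$ over $c$.  The square, and with it the
identification, is natural in the pair $(p,c)$.

\section{The theorem of Barwick and Kan}
\label{sec:Main}

Throughout this section and the next, $(\cat C,\cat W)$ is a partial
model category.

\subsection{The theorem}
\label{thm:Main}

\emph{If $N(\cat C,\cat W)\to X$ is a Reedy equivalence and $X$ is Reedy
fibrant, then $X$ is a complete Segal space.}

\lead
The proof depends on a lemma about

\subsection{The comma categories of the first face map}

Let $d_0\colon\cat A_{k+1}\to\cat A_k$ delete the first object of a
string, and for $c\in\cat A_k$ put $\cat F(c)=c\under d_0$.  Explicitly,
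\begin{itemize}
\item an object of $\cat F(c)$ is a pair $(w,f)$, with $w\colon c\to b$
  in $\cat A_k$ and $f\colon a\to b_0$ in $\cat C$:
  \[
    \xymatrix{
      & {c_0}\ar[r]\ar[d]_{w_0} & {c_1}\ar[r]\ar[d]_{w_1}
      & {\cdots}\ar[r] & {c_k}\ar[d]_{w_k}\\
      {a}\ar[r]^{f} & {b_0}\ar[r] & {b_1}\ar[r]
      & {\cdots}\ar[r] & {b_k}
    }
  \]
\item a map $(w,f)\to(w',f')$ is a pair $(\beta,\alpha)$, with
  $\beta\colon b\to b'$ in $\cat A_k$ and $\alpha\colon a\to a'$ in
  $\cat W$, such that $\beta w=w'$ and $\beta_0f=f'\alpha$.
\end{itemize}
A map $g\colon c\to c'$ of $\cat A_k$ acts by $g^*(w,f)=(wg,f)$.

\subsection{The truncation lemma}
\label{lem:Trunc}

\emph{For every $k\ge0$ and every $c\in\cat A_k$, the functor
\[
  \rho\colon\cat F(c)\longrightarrow\cat F(c_0),\qquad
  (w,f)\longmapsto(w_0,f)
\]
is a homotopy equivalence.}

\lead
Granting this until \S\ref{sec:Proof}, we give

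\subsection{A proof that $X$ is a Segal space}
\label{sec:Segal}

We first check that each $d_0\colon\cat A_{k+1}\to\cat A_k$ satisfies
the hypothesis of Theorem B.

Suppose that $k=0$, and let $g\colon x\to y$ be in $\cat W$.  An object
of $\cat F(\langle g\rangle)$ is a commutative diagram
\[
  \xymatrix{
    & {x}\ar[r]^{g}\ar[d]_{w_0} & {y}\ar[d]^{w_1}\\
    {a}\ar[r]^{f} & {b_0}\ar[r]^{h} & {b_1}
  }
\]
and $h\in\cat W$ by two out of three.  The objects in which $h$ is an
identity form a copy of $\cat F(y)$, included by the functor
$j(w,f)=((wg,w),f)$.  Let $q$ send the displayed object to
$(w_1,hf)\in\cat F(y)$.  Then $qj=1$, and the maps $1_a$, $h$, $1_{b_1}$
on the bottom row define a natural transformation $1\to jq$.  So $j$ is
a homotopy equivalence, and by \ref{lem:Trunc} so is
\[
  g^*=\rho j\colon\cat F(y)\longrightarrow\cat F(\langle g\rangle)
  \longrightarrow\cat F(x).
\]
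For arbitrary $k$ and any map $g$ of $\cat A_k$ we have
$\rho g^*=g_0^*\rho$.  Hence $g^*$ is a homotopy equivalence, by
\ref{lem:Trunc} and the case $k=0$.

Now consider the square
\[
  \xymatrix{
    {\cat A_{k+1}}\ar[r]\ar[d]_{d_0} & {\cat A_1}\ar[d]^{d_0}\\
    {\cat A_k}\ar[r] & {\cat A_0}
  }
\]
whose horizontal functors retain the first arrow and the first object
respectively.  By Theorem B, the induced map from the homotopy fibre
over $c\in\cat A_k$ to the homotopy fibre over $c_0$ is
$\rho\colon\cat F(c)\to\cat F(c_0)$.  This is a homotopy equivalence for
every $c$, so the square is a homotopy pullback.

The same is then true of the corresponding square for $X$.  As
$d_0\colon X_1\to X_0$ is a fibration, $X_{k+1}\to X_1\times_{X_0}X_k$
is a homotopy equivalence, and by induction on $k$ so are all the Segal
maps.\qed

\subsection{A proof that $X$ is complete}
\label{sec:Complete}

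By two out of three, the objects $\langle w\rangle$ with $w\in\cat W$
span a union of components of $\cat A_1$.  This union is the arrow
category of $\cat W$, and $s_0$ maps $\cat W$ to it by a homotopy
equivalence, being right adjoint to the target functor.  Let
$D\subset X_1$ be the corresponding union of components.  Then
\begin{enumerate}
\item $s_0\colon X_0\to D$ is a homotopy equivalence, and
\item a map of $\cat C$ has its image in $D$ iff it lies in $\cat W$.
\end{enumerate}
By (i), every component of $D$ contains an identity, so
$D\subset X_1\inv$.  It suffices to prove the reverse inclusion.

Let $g$ be a vertex of $X_1\inv$ and let $f$ represent its inverse.  The
Segal map is a trivial fibration, so there is a vertex $\sigma\in X_3$
whose edges $01$, $12$, $23$ are $f$, $g$, $f$.  Its edges $02$ and $13$
represent identities of $\Ho X$ and therefore lie in $D$.  Since
$\pi_0\cat A_3\cong\pi_0X_3$, the component of $\sigma$ contains the
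image of a string
\[
  \cdot\xrightarrow{\ r\ }\cdot\xrightarrow{\ s\ }\cdot
  \xrightarrow{\ t\ }\cdot\qquad\text{in }\cat C.
\]
Each edge of this string goes to the same component of $X_1$ as the
corresponding edge of $\sigma$.  Thus $sr,ts\in\cat W$ by (ii), so
$s\in\cat W$ by two out of six, and so $g\in D$.\qed

\lead
As a by-product we recover, for partial model categories,

\subsection{The saturation theorem {\cite[36.4]{DHKS}}}

\emph{A map of $\cat C$ which becomes invertible in the ordinary
localization $\Ho(\cat C,\cat W)$ is a weak equivalence.}

\step{Proof}
The map $N(\cat C,\cat W)\to X$ induces a functor $\cat C\to\Ho X$.
Since $D=X_1\inv$, this functor inverts exactly the maps of $\cat W$.
In particular it factors through $\Ho(\cat C,\cat W)$, and the claim
follows.\qed

\section{A proof of the truncation lemma (\ref{lem:Trunc})}
\label{sec:Proof}

Fix $c\in\cat A_k$.  We construct a functor
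$\lambda\colon\cat F(c_0)\to\cat F(c)$ and natural transformations
$\rho\lambda\to1$ and $\lambda\rho\to1$.  All three can be read off from
the diagram
\[
  \xymatrix{
    & {c_0}\ar[r]\ar[d]_{u_0} & {c_1}\ar[r]\ar[d]_{u_1}
    & {\cdots}\ar[r] & {c_k}\ar[d]_{u_k}\\
    {\bar a}\ar[r]^{\bar f}\ar[d]_{\bar v}
    & {m_0}\ar[r]\ar[d]_{v_0} & {m_1}\ar[r]\ar@{.>}[d]_{v_1}
    & {\cdots}\ar[r] & {m_k}\ar@{.>}[d]_{v_k}\\
    {a}\ar[r]^{f} & {b_0}\ar@{.>}[r] & {b_1}\ar@{.>}[r]
    & {\cdots}\ar@{.>}[r] & {b_k}
  }
\]

\subsection{The functor $\lambda$}
\label{sec:Lambda}

Given $(w_0,f)\in\cat F(c_0)$, build the solid part of the diagram as
follows.  Let $w_0=v_0u_0$ be the functorial factorization, with middle
object $m_0$, and choose pushouts and a pullback
\[
  m_i=m_0\amalg_{c_0}c_i\quad(1\le i\le k),
  \qquad \bar a=a\times_{b_0}m_0 .
\]
By \ref{sec:PMC}(ii) and (iii) these exist, and the $u_i$ and $\bar v$
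are weak equivalences.  Put $\lambda(w_0,f)=(u,\bar f)$.

For a map $(\beta_0,\alpha)\colon(w_0,f)\to(w'_0,f')$, the functorial
factorization gives a map $\mu_0\colon m_0\to m'_0$ under $c_0$ and over
$\beta_0$.  On pushouts and pullbacks this induces a map of strings
$\mu\colon m\to m'$ and a map $\bar\alpha\colon\bar a\to\bar a'$, which
depend functorially on $(\beta_0,\alpha)$ and satisfy
\[
  \mu u=u',\qquad \mu_0\bar f=\bar f'\bar\alpha,\qquad
  v'_0\mu_0=\beta_0v_0,\qquad \bar v'\bar\alpha=\alpha\bar v .
  \tag{$*$}
\]
By the first and last of these equations and two out of three, the
$\mu_i$ and $\bar\alpha$ are weak equivalences.  So we may put
$\lambda(\beta_0,\alpha)=(\mu,\bar\alpha)$.

\subsection{The two natural transformations}

For $(w_0,f)\in\cat F(c_0)$, the pullback square is a map
\[
  (v_0,\bar v)\colon\rho\lambda(w_0,f)=(u_0,\bar f)
  \longrightarrow(w_0,f),
\]
and this is natural by the last two equations of $(*)$.

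For $(w,f)\in\cat F(c)$, the whole bottom row of the diagram is given.
Let $v_i\colon m_i\to b_i$ be the map which is $w_i$ on $c_i$ and is the
composite $m_0\to b_0\to b_i$ on $m_0$; these two agree on $c_0$ because
$w$ is a map of strings.  The $v_i$ form a map of strings $v$ with
$vu=w$, and they are weak equivalences by two out of three.  We thus
have a map
\[
  (v,\bar v)\colon\lambda\rho(w,f)=(u,\bar f)\longrightarrow(w,f).
\]
Its naturality with respect to a map $(\beta,\alpha)$ requires, besides
$(*)$, only that $v'_i\mu_i=\beta_iv_i$.  This holds on $c_i$ because
$w'_i=\beta_iw_i$, and on $m_0$ because $v'_0\mu_0=\beta_0v_0$.

Hence $\lambda$ is a homotopy inverse of $\rho$.  This proves
\ref{lem:Trunc}, and with it \ref{thm:Main}.\qed

\section{The converse}
\label{sec:Conv}

Let $\cat S$ be the category of small simplicial sets.  For a small
category $\cat I$, give $\cat S^{\cat I\op}$ the objectwise weak
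equivalences.  A full subcategory of $\cat S^{\cat I\op}$ is
\textbf{homotopically full} if its objects form a union of weak
equivalence classes.

Such a subcategory is a partial model category.  One takes for $\cat U$
and $\cat V$ its objectwise trivial cofibrations and trivial fibrations,
and forms the required pushouts, pullbacks and factorizations
objectwise.  Each new object is weakly equivalent to one of the given
ones and so remains in the subcategory.

\subsection{The converse theorem {\cite[4.1]{BK}}}
\label{thm:Conv}

\emph{For every small complete Segal space $X$ there are a small
category $\cat I$ and a homotopically full subcategory
$\cat E\subset\cat S^{\cat I\op}$ such that $X$ is Reedy equivalent to
the simplicial nerve $N\cat E$ of the partial model category $\cat E$.}

\lead
We will combine \ref{thm:Main} with

\subsection{Some facts about $\infty$-categories}
\label{sec:Facts}

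For an $\infty$-category (i.e.\ quasi-category) $\mathcal D$, let
$R\mathcal D$ be the simplicial space which in degree $k$ is the maximal
Kan complex in $\Fun(\Delta^k,\mathcal D)$.  If $\mathcal D$ is small,
let $\mathcal P(\mathcal D)$ be the $\infty$-category of presheaves of
small spaces on $\mathcal D$.  Localizations are now meant in the
$\infty$-categorical sense.
\begin{enumerate}
\item Each $R\mathcal D$ is a complete Segal space, and every small
  complete Segal space is Reedy equivalent to $R\mathcal D$ for a small
  $\mathcal D$ \cite[\S4]{JT}.
\item Every small $\mathcal D$ is a localization of a small ordinary
  category \cite[7.3.15]{C}, \cite[Tag 01N9]{L3}.
\item The Yoneda embedding $\mathcal D\to\mathcal P(\mathcal D)$ is
  fully faithful \cite[5.1.3.1]{L1}.
\item For a small category $\cat I$, the localization of
  $\cat S^{\cat I\op}$ at its weak equivalences is $\mathcal P(\cat I)$
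  \cite[\S7.9]{C}, \cite[1.3.4.25]{L2}.
\item If $\mathcal L$ is the localization of a relative category
  $(\cat C,\cat W)$, then $N(\cat C,\cat W)$ and $R\mathcal L$ are
  weakly equivalent in Rezk's complete Segal model structure
  \cite[3.8]{M2}; see \cite{AC1} for a short proof.
\item Complete Segal spaces which are weakly equivalent in that model
  structure are Reedy equivalent \cite[7.2]{R}.
\end{enumerate}

\subsection{A proof of \ref{thm:Conv}}

By (i) we may take $X=R\mathcal D$.  Choose a localization
$\cat I\to\mathcal D$ as in (ii).  Its universal property makes the
restriction functor $\mathcal P(\mathcal D)\to\mathcal P(\cat I)$ fully
faithful, so (iii) gives a fully faithful functor
$\mathcal D\to\mathcal P(\cat I)$.  Moreover, by (iv)--(vi) and
\ref{thm:Main}, there is a zigzag of Reedy equivalences
\[
  R\mathcal P(\cat I)\simeq N(\cat S^{\cat I\op}).
\]

For a simplicial space $Y$ and a subset $T\subset\pi_0Y_0$, let
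$Y|T\subset Y$ consist in degree $k$ of those components of $Y_k$ which
all $k+1$ vertex maps $Y_k\to Y_0$ carry into $T$.  A Reedy equivalence
restricts to a Reedy equivalence between corresponding subobjects of
this form.

Apply this to the above zigzag, with $T$ the set of equivalence classes
of objects of $\mathcal P(\cat I)$ that come from $\mathcal D$.  On the
left one obtains $R$ of the essential image of $\mathcal D$, which is
Reedy equivalent to $R\mathcal D=X$.  On the right $T$ corresponds to a
set of weak equivalence classes of diagrams, and one obtains $N\cat E$,
where $\cat E$ is the homotopically full subcategory which they
span.\qed

\end{document}
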